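# Flatness over subalgebras of coquasitriangular Hopf algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

A commutative Hopf algebra is faithfully flat over each Hopf subalgebra (Takeuchi [22]) and flat over each right coideal subalgebra (Masuoka and Wigner [11]). These two theorems underlie the construction of quotients of affine group schemes, and neither needs a finiteness assumption.

Both fail for general Hopf algebras [16], and flatness can fail even over a finite-dimensional Hopf subalgebra [20]. One group of positive results restricts the coalgebra, which is required to have a cocommutative coradical [9] or to be cosemisimple [2]. Another group imposes finiteness on the algebra. It begins with the Nichols–Zoeller theorem [13] and includes Skryabin's theorems on residually finite-dimensional Noetherian Hopf algebras, where the coideal subalgebra is either Noetherian [18] or PI [19]. Huang, Tang, Wang and Zhang [8] have recently shown that residual finiteness is automatic for Noetherian PI Hopf algebras.

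In the theory of quantum groups the substitute for commutativity is a *coquasitriangular* structure, that is, a braiding on the category of comodules. It is given by a bilinear form $r$ on the Hopf algebra. Examples are the quantized function algebras, all cocycle twists of commutative Hopf algebras, and the Hopf algebras attached to rigid solutions of the Yang–Baxter equation. Such a Hopf algebra may have exponential growth, and it need not be Noetherian, PI, residually finite dimensional or cosemisimple. We show that the two classical theorems extend to this whole class.

The base field $k$ is arbitrary. Call a right coideal subalgebra $A$ of a coquasitriangular Hopf algebra $(H,r)$ *stable* if
$$\sum r(h,a_{(1)})\,a_{(2)}\in A\quad\text{and}\quad\sum r(a_{(1)},h)\,a_{(2)}\in A\qquad\text{for all }a\in A,\ h\in H.$$
Every subbialgebra is stable.

**Theorem 0.1.** *A coquasitriangular Hopf algebra is left and right flat over every stable right coideal subalgebra. Over every Hopf subalgebra it is a projective generator on both sides, and in particular it is faithfully flat.*

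If $H$ is commutative and $r=\varepsilon\otimes\varepsilon$, then all right coideal subalgebras are stable, and we recover the theorems of Takeuchi and Masuoka–Wigner. In general stability cannot be omitted (Example 4.3).

Wu and Zhang asked whether Noetherian Hopf algebras are *affine*, i.e., finitely generated as algebras [23, Question 5.1]. For coquasitriangular Hopf algebras this was proved in [19, Cor. 4.9] under the PI and residual finiteness assumptions. In [8] it is proved for Hopf algebras without free subalgebras of rank two. None of these assumptions is needed below.

**Corollary 0.2.** *A coquasitriangular Hopf algebra is affine if and only if its augmentation ideal is finitely generated as a right ideal. If it is Noetherian, then all its Hopf subalgebras are affine and Noetherian.*

Example 4.4 exhibits a Noetherian coquasitriangular Hopf algebra which is not residually finite dimensional. This gives a negative answer to a question raised in [18].

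Theorem 0.1 comes from a result on commutative algebras in braided tensor categories. We say that such a category satisfies the *growth condition* if for each object $Y$ there is an $n$ with $\dim\operatorname{End}Y^{\otimes n}<n!$. This holds for categories of finite-dimensional comodules. Over an algebraically closed field it holds for all categories of moderate growth.

**Theorem 0.3.** *Let $\mathcal C$ be a braided tensor category satisfying the growth condition. A simple commutative algebra in $\operatorname{Ind}\mathcal C$ is flat over each of its subalgebras. If $\mathcal C$ is symmetric, then all modules over a simple commutative algebra are flat.*

As a consequence, the two classical theorems hold for affine group schemes in every symmetric tensor category satisfying the growth condition (Corollary 2.4). For supergroups see Masuoka [10]. Commutative algebra in symmetric categories was developed by Coulembier [3] under structural hypotheses on the category. Coulembier, Stroiński and Tubbenhauer [4] proved that simple algebras in *finite* tensor categories are exact.

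The main step is a version of Cramer's rule, given in section 1. A braided category has no determinants in general. We replace them by a linear dependence between the $n!$ ways of permuting $n$ tensor factors. The comparison of $n!$ with an exponential bound goes back to Regev [15] and Deligne [5], and Etingof and Penneys [7] used it for braids. Sections 2 and 3 derive flatness from this rule, and section 4 contains the applications and examples.

Our results neither contain the PI theorem of [19] nor follow from it. The question of Wu and Zhang for arbitrary Noetherian Hopf algebras is not settled here.

## 1. Cramer's rule in a braided category

By a *braided tensor category* we mean a $k$-linear abelian rigid braided monoidal category $\mathcal C$ with bilinear tensor product, objects of finite length, finite-dimensional spaces of morphisms and $\operatorname{End}\mathbf 1=k$. We suppress the associativity and unit constraints and denote the braiding by $c$. For an object $W$ we denote by $W^\vee$ the dual object equipped with morphisms
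$$e_W:W\otimes W^\vee\to\mathbf 1,\qquad i_W:\mathbf 1\to W^\vee\otimes W .$$

Every object of $\operatorname{Ind}\mathcal C$ is the directed union of its subobjects lying in $\mathcal C$. Direct limits in $\operatorname{Ind}\mathcal C$ are exact, and the tensor product is exact and commutes with them. Algebras, modules and ideals are taken in $\operatorname{Ind}\mathcal C$, and algebras are nonzero. An algebra $B$ with multiplication $m$ is *commutative* if $mc_{B,B}=m$. A commutative algebra is *simple* if its only right ideals are $0$ and $B$.

For a commutative algebra $B$ define a category $\mathcal C_B$ with the same objects as $\mathcal C$. A morphism $f:X\to Y$ in $\mathcal C_B$ is a morphism $X\to Y\otimes B$ in $\operatorname{Ind}\mathcal C$. Equivalently, it is a morphism of right $B$-modules
$$f_B:X\otimes B\to Y\otimes B,$$
and composition is that of module morphisms. One should think of $f$ as a matrix with entries in $B$. Morphisms of $\mathcal C$ are regarded as morphisms of $\mathcal C_B$ by means of the unit $\mathbf 1\to B$.

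For $f:X\to X'$ and $g:Y\to Y'$ in $\mathcal C_B$ put
$$f\odot g=(\mathrm{id}_{X'\otimes Y'}\otimes m)(\mathrm{id}_{X'}\otimes c_{B,Y'}\otimes \mathrm{id}_B)(f\otimes g).\tag{1}$$
This is a morphism $X\otimes Y\to X'\otimes Y'$ in $\mathcal C_B$. The next lemma is standard (cf. [14]).

**Lemma 1.1.** *The product $\odot$ makes $\mathcal C_B$ a monoidal category, and the functor $\mathcal C\to\mathcal C_B$ is monoidal. For objects $U,W$ put*
$$d_{U,W}=c_{U,W}^{-1}:W\otimes U\to U\otimes W .$$
*Then for every morphism $f:U\to U'$ of $\mathcal C_B$ we have*
$$(f\odot\mathrm{id}_W)\circ d_{U,W}=d_{U',W}\circ(\mathrm{id}_W\odot f).\tag{2}$$

*Proof.* The operation $\mathrm{id}_W\odot{?}$ clearly preserves composition. So does ${?}\odot\mathrm{id}_W$, by naturality of $c$ and the hexagon identity for $c_{B\otimes B,W}$. The hexagon identity for $c_{B,W\otimes W'}$ gives
$$(f\odot\mathrm{id}_W)\odot\mathrm{id}_{W'}=f\odot\mathrm{id}_{W\otimes W'}.$$

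The composite $(f\odot\mathrm{id})\circ(\mathrm{id}\odot g)$ is the right hand side of (1). By naturality of $c_{B,?}$, the composite $(\mathrm{id}\odot g)\circ(f\odot\mathrm{id})$ is the same expression with $m$ replaced by $mc_{B,B}$. These agree because $B$ is commutative. Thus $\odot$ is an associative bifunctor, and it extends the tensor product of $\mathcal C$.

Finally, in $\operatorname{Ind}\mathcal C$ we have
$$(c_{U',W}\otimes\mathrm{id}_B)(\mathrm{id}_{U'}\otimes c_{B,W})(f\otimes\mathrm{id}_W)=c_{U'\otimes B,W}(f\otimes\mathrm{id}_W)=(\mathrm{id}_W\otimes f)\,c_{U,W}.$$
This says that $c_{U',W}\circ(f\odot\mathrm{id}_W)=(\mathrm{id}_W\odot f)\circ c_{U,W}$ in $\mathcal C_B$, which is equivalent to (2). $\square$

In general $d_{U,W}$ is *not* natural in $W$ with respect to morphisms of $\mathcal C_B$. The arguments below use only (2).

Assume from now on that $\mathcal C$ satisfies the growth condition. Let $A$ be a subalgebra of a commutative algebra $B$. Then $\mathcal C_A$ is a monoidal subcategory of $\mathcal C_B$. Fix a morphism $\sigma:X\to Y$ in $\mathcal C_A$. Write $X^n$ and $Y^n$ for the tensor powers of objects, and $\sigma^n:X^n\to Y^n$ for the $n$-th power of $\sigma$ with respect to $\odot$.

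**Lemma 1.2.** *There exist $n\ge1$ and $a_1,\dots,a_n\in\operatorname{End}_{\mathcal C}Y^{n-1}$ such that*
$$\sum_{q=1}^n(\mathrm{id}_Y\odot a_q)\circ(d_{Y,Y^{q-1}}\odot\mathrm{id}_{Y^{n-q}})\circ\sigma^n=0\tag{3}$$
*and $a_p\circ\sigma^{n-1}\ne0$ for at least one index $p$.*

*Proof.* Consider the vector spaces
$$E_n=\{a\circ\sigma^n\mid a\in\operatorname{End}_{\mathcal C}Y^n\}.$$
We have $\dim E_0=1$ and $\dim E_n\le\dim\operatorname{End}_{\mathcal C}Y^n$. If the inequality $\dim E_n\ge n\dim E_{n-1}$ held for all $n\geq 1$, we would get $\dim E_n\ge n!$ for all $n$, contrary to the growth condition. Hence $\dim E_n<n\dim E_{n-1}$ for some $n$.

Choose a subspace $P\subset\operatorname{End}_{\mathcal C}Y^{n-1}$ which is mapped isomorphically onto $E_{n-1}$ by $a\mapsto a\circ\sigma^{n-1}$. The left hand side of (3) defines a linear map $P^{\oplus n}\to E_n$. By comparison of dimensions its kernel contains a nonzero element $(a_1,\dots,a_n)$. If $a_p\ne0$, then $a_p\circ\sigma^{n-1}\ne0$ by the choice of $P$. $\square$

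In the next statement $g$ plays the role of the maximal nonvanishing minors of $\sigma$. The morphism $t$ plays the role of the solutions given by Cramer's formulas.

**Proposition 1.3.** *There exist morphisms $t:Z\to X$ and $g:Z'\to\mathbf 1$ in $\mathcal C_A$ with the following properties:*

(i) *$\sigma\circ t=0$ and $g\ne0$;*

(ii) *for each morphism $x:\mathbf 1\to X$ in $\mathcal C_B$ with $\sigma\circ x=0$ there is a morphism $h:Z'\to Z$ in $\mathcal C_B$ such that $x\circ g=t\circ h$.*

*Proof.* Take $n,a_1,\dots,a_n$ and $p$ as in Lemma 1.2. Put $W=Y^{n-1}$ and $f=a_p\circ\sigma^{n-1}$. Define $G:X^n\to X\otimes W$ in $\mathcal C_A$ by $G=G_1+\dots+G_n$, where
$$G_q=(\mathrm{id}_X\odot a_q)\circ(d_{X,Y^{q-1}}\odot\mathrm{id}_{Y^{n-q}})\circ(\sigma^{q-1}\odot\mathrm{id}_X\odot\sigma^{n-q}).$$
By (2), applied to $\sigma$, the composite $(\sigma\odot\mathrm{id}_W)\circ G_q$ is the $q$-th summand of (3). Therefore
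$$(\sigma\odot\mathrm{id}_W)\circ G=0.\tag{4}$$

Let $x:\mathbf 1\to X$ in $\mathcal C_B$ satisfy $\sigma\circ x=0$, and put
$$h_0=\mathrm{id}_{X^{p-1}}\odot x\odot\mathrm{id}_{X^{n-p}}:X^{n-1}\to X^n .$$
For $q\ne p$ the composite $(\sigma^{q-1}\odot\mathrm{id}_X\odot\sigma^{n-q})\circ h_0$ is a $\odot$-product whose $p$-th factor is $\sigma\circ x=0$. Hence $G_q\circ h_0=0$.

For $q=p$ this composite equals $(\mathrm{id}_{Y^{p-1}}\odot x\odot\mathrm{id}_{Y^{n-p}})\circ\sigma^{n-1}$. Since $d_{\mathbf 1,Y^{p-1}}$ is the identity, formula (2), applied to $x$, gives
$$d_{X,Y^{p-1}}\circ(\mathrm{id}_{Y^{p-1}}\odot x)=x\odot\mathrm{id}_{Y^{p-1}}.$$
It follows that
$$G\circ h_0=(\mathrm{id}_X\odot a_p)\circ(x\odot\mathrm{id}_W)\circ\sigma^{n-1}=x\odot f.\tag{5}$$

Now put $Z=X^n\otimes W^\vee$, $Z'=X^{n-1}\otimes W^\vee$ and
$$t=(\mathrm{id}_X\odot e_W)\circ(G\odot\mathrm{id}_{W^\vee}),\qquad g=e_W\circ(f\odot\mathrm{id}_{W^\vee}),\qquad h=h_0\odot\mathrm{id}_{W^\vee}.$$
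The morphisms $t$ and $g$ belong to $\mathcal C_A$ and do not depend on $x$. By (4) we have $\sigma\circ t=0$. The duality identities give $f=(g\odot\mathrm{id}_W)\circ(\mathrm{id}_{X^{n-1}}\odot i_W)$, so that $g\ne0$. Finally, (5) yields $t\circ h=x\odot g=x\circ g$. $\square$

## 2. Flatness of commutative algebras

We keep the assumptions on $\mathcal C$. For commutative algebras $A\subset B$ consider the condition

$(*)$ $\ IB=B$ for each nonzero right ideal $I$ of $A$.

It holds if either $A$ or $B$ is simple.

**Proposition 2.1.** *If $(*)$ holds, then $\operatorname{Ker}\sigma_B=(\operatorname{Ker}\sigma_A)B$ for every morphism $\sigma:X\to Y$ of $\mathcal C_A$.*

*Proof.* Put $K=\operatorname{Ker}\sigma_A$. Clearly $KB\subset\operatorname{Ker}\sigma_B$. Since $\operatorname{Ker}\sigma_B$ is the union of its subobjects lying in $\mathcal C$, it suffices to prove the following claim: each morphism $x:U\to X\otimes B$ with $U\in\mathcal C$ and $\sigma\circ x=0$ factors through $KB$.

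Suppose first that $U=\mathbf 1$, and take $t,g,h$ from Proposition 1.3. The image $I$ of $g_A:Z'\otimes A\to A$ is a nonzero right ideal of $A$. Hence the image of $g_B$ is $IB=B$. As $x_Bg_B=t_Bh_B$, we get
$$\operatorname{Im}x_B\subset\operatorname{Im}t_B=(\operatorname{Im}t_A)B\subset KB.$$

For arbitrary $U$ put
$$\sigma'=\mathrm{id}_{U^\vee}\odot\sigma,\qquad x'=(\mathrm{id}_{U^\vee}\odot x)\circ i_U .$$
Then $\sigma'\circ x'=0$. Also $\sigma'_A=\mathrm{id}_{U^\vee}\otimes\sigma_A$, which has kernel $U^\vee\otimes K$. By the first case $x':\mathbf 1\to U^\vee\otimes X\otimes B$ factors through $U^\vee\otimes KB$. Therefore $x=(e_U\otimes\mathrm{id}_{X\otimes B})(\mathrm{id}_U\otimes x')$ factors through $KB$. $\square$

A left $A$-module $M$ in $\operatorname{Ind}\mathcal C$ is called *flat* if ${?}\otimes_AM$ is exact on right $A$-modules in $\operatorname{Ind}\mathcal C$.

**Theorem 2.2.** *If $(*)$ holds, then $B$ is flat over $A$. If $A$ is simple, then $B/A$ is flat too. If $A$ is simple and $\mathcal C$ is symmetric, then every $A$-module is flat.*

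*Proof.* Let $R$ be a submodule of a free right module $F=Y\otimes A$, where $Y\in\operatorname{Ind}\mathcal C$. We claim that $R\otimes_AB\to Y\otimes B$ is a monomorphism. By passing to direct limits we may assume that $Y\in\mathcal C$ and that $R$ is the image of $\sigma_A$ for a morphism $\sigma:X\to Y$ of $\mathcal C_A$. Then
$$R\otimes_AB\cong(X\otimes B)/(\operatorname{Ker}\sigma_A)B,$$
and the claim follows from Proposition 2.1.

Given right $A$-modules $N'\subset N$, write $N=F/R$ and $N'=R'/R$ with $F=N\otimes A$ and $R\subset R'\subset F$. By the claim, $R\otimes_AB$ and $R'\otimes_AB$ are subobjects of $F\otimes_AB$. Hence $N'\otimes_AB\to N\otimes_AB$ is a monomorphism, and $B$ is flat.

Suppose that $A$ is simple. Form the algebra $A\oplus M$ in which the $A$-bimodule $M=B/A$ is an ideal of square zero. It is commutative, since the identity $mc=m$ on $A\otimes B$ and on $B\otimes A$ passes to $A\otimes M$ and $M\otimes A$. The extension $A\subset A\oplus M$ satisfies $(*)$, so $M$ is flat. In a symmetric category the same construction applies to any $A$-module $M$. $\square$

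This proves Theorem 0.3. For Hopf algebras we need flatness in the usual ring-theoretic sense.

**Proposition 2.3.** *Let $\mathcal C$ be the category of finite-dimensional comodules over a coquasitriangular Hopf algebra, and let $A\subset B$ be commutative algebras in $\operatorname{Ind}\mathcal C$ satisfying $(*)$. Then $B$ is flat as an ordinary left $A$-module. If $A$ is simple in $\operatorname{Ind}\mathcal C$, then $B$ is faithfully flat.*

*Proof.* The growth condition holds because $\dim\operatorname{End}Y^{\otimes n}\le(\dim Y)^{2n}$.

Let $J$ be any right ideal of the ring $A$, not necessarily a subcomodule. Let $0\neq\xi\in J\otimes B$ be an element annihilated by the multiplication map. We have to show that $\xi$ vanishes in $J\otimes_AB$.

Choose a finite-dimensional subcomodule $V\subset B$ with $\xi\in J\otimes V$, and a basis $\{v_l\}$ of $V$. Choose a finite-dimensional subcomodule $R$ of the kernel of the multiplication map $A\otimes V\to B$ such that $\xi\in R$. Let
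$$\rho_j=\sum_la_{jl}\otimes v_l$$
be a basis of $R$ with $\rho_1=\xi$. Then $a_{1l}\in J$ for all $l$. Denote the dual bases by $\{v^l\}$ and $\{\rho^j\}$, and define
$$\sigma:V^\vee\to R^\vee\otimes A,\qquad v^l\mapsto\sum_j\rho^j\otimes a_{jl}.$$
This map is colinear, being the composite of $i_R$, the inclusion $R\subset A\otimes V$, and $e_V$.

Since $\sum_la_{jl}v_l=0$ for each $j$, the element $\sum_lv^l\otimes v_l$ of $V^\vee\otimes B$ lies in $\operatorname{Ker}\sigma_B$. By Proposition 2.1 it can be written as $\sum_s\tau_sb_s$ with $b_s\in B$ and $\tau_s=\sum_lv^l\otimes t_{ls}\in\operatorname{Ker}\sigma_A$. Thus
$$v_l=\sum_st_{ls}b_s\qquad\text{and}\qquad\sum_la_{1l}t_{ls}=0.$$
In $J\otimes_AB$ we get $\xi=\sum_{l,s}a_{1l}t_{ls}\otimes b_s=0$. Hence $B$ is flat.

If $A$ is simple, the same argument applies to the algebra $A\oplus B/A$ and shows that $B/A$ is flat. Then $N\to N\otimes_AB$ is injective for each right $A$-module $N$, and $B$ is faithfully flat. $\square$

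**Corollary 2.4.** *Let $\mathcal C$ be a symmetric tensor category satisfying the growth condition, and $H$ a commutative Hopf algebra in $\operatorname{Ind}\mathcal C$. Then $H$ is flat over every right coideal subalgebra $A$, and faithfully flat if $A$ is a Hopf subalgebra.*

*Proof.* The right $H$-comodules lying in $\mathcal C$ form a symmetric tensor category $\mathcal D$ satisfying the growth condition, and $\operatorname{Ind}\mathcal D$ is the category of all $H$-comodules. By the fundamental theorem on Hopf modules, $H$ and each of its Hopf subalgebras are simple algebras in $\operatorname{Ind}\mathcal D$.

Let $M=H$, or let $M=H/A$ when $A$ is a Hopf subalgebra. By Theorem 2.2 the functor ${?}\otimes_AM$ is exact on $A$-modules in $\operatorname{Ind}\mathcal D$.

For an $A$-module $N$ in $\operatorname{Ind}\mathcal C$, the object $N\otimes H$ is an $A$-module in $\operatorname{Ind}\mathcal D$, with the diagonal action and the coaction on the second factor. In the element notation available in any symmetric category, the rule
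$$n\otimes h\otimes y\mapsto\sum n\otimes y_{(0)}\otimes hy_{(1)}$$
induces an isomorphism
$$(N\otimes H)\otimes_AM\cong(N\otimes_AM)\otimes H.$$
Its inverse is obtained by applying the antipode to $y_{(1)}$. Since ${?}\otimes H$ is exact and faithful, $M$ is flat in $\operatorname{Ind}\mathcal C$. Flatness of both $H$ and $H/A$ gives faithful flatness of $H$. $\square$

## 3. Coquasitriangular Hopf algebras

A coquasitriangular structure on a Hopf algebra $H$ is a convolution invertible bilinear form $r$ such that
$$\sum r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=\sum b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}),\tag{6}$$
$$r(ab,h)=\sum r(a,h_{(1)})\,r(b,h_{(2)}),\qquad r(h,ab)=\sum r(h_{(1)},b)\,r(h_{(2)},a)$$
for all $a,b,h\in H$ (see [12, Ch. 10]). Its inverse is $\bar r(a,b)=r(Sa,b)$, and $r(Sa,Sb)=r(a,b)$.

The square of the antipode is coinner [6, Th. 1.3]. Hence $S$ is bijective and $S^2(C)=C$ for each subcoalgebra $C$.

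The functions $r(h,{?})$ and $r({?},h)$, for $h\in H$, generate a Hopf subalgebra $D$ of the finite dual $H^\circ$. The common kernel of the elements of $D$ is a Hopf ideal of $H$. Denote by $\pi:H\to\overline H$ the map onto the corresponding factor Hopf algebra. Both $r$ and $\bar r$ factor through $\overline H\otimes\overline H$, and so $\overline H$ is coquasitriangular.

Let $\mathcal C$ be the category of finite-dimensional $(\overline H,H)$-bicomodules. It is the category of finite-dimensional right comodules over the coquasitriangular Hopf algebra $\overline H^{\,\rm cop}\otimes H$, with the braiding
$$c(v\otimes w)=\sum\bar r(v_{(-1)},w_{(-1)})\;w_{(0)}\otimes v_{(0)}\;r(v_{(1)},w_{(1)}).$$
We regard $H$ as an algebra in $\operatorname{Ind}\mathcal C$ with the left coaction $(\pi\otimes\mathrm{id})\Delta$ and the right coaction $\Delta$.

**Lemma 3.1.** *The algebra $H$ is commutative and simple in $\operatorname{Ind}\mathcal C$. Each stable right coideal subalgebra is a subalgebra of $H$ in $\operatorname{Ind}\mathcal C$, and each Hopf subalgebra is a simple one.*

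*Proof.* By (6),
$$mc(a\otimes b)=\sum\bar r(a_{(1)},b_{(1)})\,b_{(2)}a_{(2)}\,r(a_{(3)},b_{(3)})=\sum\bar r(a_{(1)},b_{(1)})\,r(a_{(2)},b_{(2)})\,a_{(3)}b_{(3)}=ab.$$

Let $A$ be stable. Then $\sum\varphi(a_{(1)})a_{(2)}\in A$ for all $a\in A$ and $\varphi\in D$, since this holds for the generators of $D$. Write $(\pi\otimes\mathrm{id})\Delta(a)=\sum x_i\otimes y_i$ with linearly independent $x_i$. As $D$ separates the points of $\overline H$, there are $\varphi_j\in D$ with $\varphi_j(x_i)=\delta_{ij}$. Hence all $y_j$ lie in $A$, and $A$ is a subbicomodule.

Let $K$ be a Hopf subalgebra, possibly $H$ itself, and $I$ a nonzero right ideal of $K$ in $\operatorname{Ind}\mathcal C$. Then $\Delta(I)\subset I\otimes K$. The identity $x=\sum\varepsilon(x_{(1)})x_{(2)}$ shows that $\varepsilon(I)\ne0$. Taking $x\in I$ with $\varepsilon(x)=1$, we get $1=\sum x_{(1)}S(x_{(2)})\in I$. Thus $I=K$. $\square$

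**Theorem 3.2.** *Let $A$ be a stable right coideal subalgebra of a coquasitriangular Hopf algebra $H$. Then:*

(i) *$H$ is left and right $A$-flat;*

(ii) *if $A$ is a Hopf subalgebra, then $H$ is faithfully flat and a projective generator as a left and as a right $A$-module.*

*Proof.* By Lemma 3.1 the extension $A\subset H$ satisfies $(*)$. Proposition 2.3 shows that $H$ is left flat over $A$, and left faithfully flat if $A$ is a Hopf subalgebra.

The Hopf algebra $H^{\rm op}$ is coquasitriangular with respect to the form $(a,b)\mapsto r(b,a)$, and $A^{\rm op}$ is a stable right coideal subalgebra of it. This gives the right hand versions.

Finally, a Hopf algebra with bijective antipode which is faithfully flat over a Hopf subalgebra is a projective generator over it on both sides, by [17, Cor. 1.8] or [11, Th. 2.1]. $\square$

This proves Theorem 0.1.

## 4. Finite generation and two examples

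For a subbialgebra $A$ put $A^+=A\cap\operatorname{Ker}\varepsilon$. We use the following fact [8, Lemma 1.2]: the multiplication map $H\otimes_AH\to H$ is bijective if and only if $A^+H=H^+$. Note also that $H^+=\sum x_iH$ whenever elements $x_i\in H^+$ generate $H$ as an algebra.

**Theorem 4.1.** *Let $H$ be a coquasitriangular Hopf algebra.*

(i) *$H$ is affine if and only if $H^+$ is a finitely generated right ideal.*

(ii) *If $H$ is right Noetherian, then every Hopf subalgebra of $H$ is affine and Noetherian.*

*Proof.* If $H$ is affine, then $H^+$ is finitely generated by the preceding remark. Conversely, let $C$ be a finite-dimensional subcoalgebra containing generators of the right ideal $H^+$. Since $S^2(C)=C$, the subalgebra $K$ generated by $C+S(C)$ is an affine Hopf subalgebra, and $K^+H=H^+$. Hence $H\otimes_KH\to H$ is bijective, which implies that $(H/K)\otimes_KH=0$. By faithful flatness $H=K$.

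Suppose that $H$ is right Noetherian, and let $K$ be any Hopf subalgebra. By faithful flatness the map $I\mapsto IH$ is injective on right ideals of $K$. So $K$ is right Noetherian. The restriction of $r$ makes $K$ coquasitriangular. Therefore $K$ is affine by (i), and it is left Noetherian because its antipode is bijective. $\square$

This proves Corollary 0.2. The next result is a general substitute for the description of $k[GL_n]$ as a localization of $k[M_n]$. It does not require the existence of a quantum determinant.

**Corollary 4.2.** *Let $A$ be a subbialgebra which generates a coquasitriangular Hopf algebra $H$ as a Hopf algebra. Then $A\to H$ is a left and right flat epimorphism of rings. In other words, $H$ is a perfect localization of $A$ on both sides in the sense of* [21, Ch. XI].

*Proof.* Flatness follows from Theorem 3.2. Since $S^2(A)=A$, the algebra $H$ is generated by $A+S(A)$. For $a\in A$ we have
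$$S(a)-\varepsilon(a)=-\sum\bigl(a_{(1)}-\varepsilon(a_{(1)})\bigr)S(a_{(2)})\in A^+H.$$
Hence $H^+=A^+H$, and $H\otimes_AH\to H$ is bijective. $\square$

**Example 4.3.** *Flatness may fail over a right coideal subalgebra which is not stable.*

Let $k=\mathbb C$ and $N\ge3$. Let $H$ be the Hopf algebra generated by the entries of an $N\times N$ matrix $u$ subject to $uu^t=u^tu=1$, with $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$. By [1, Th. 1.1] its comodule category is monoidally equivalent to that of $\mathcal O_q(SL_2)$ with $q+q^{-1}=-N$. Thus $H$ is coquasitriangular and cosemisimple. Its simple comodules $V_0,V_1,\dots$ satisfy $V_1\otimes V_n\cong V_{n+1}\oplus V_{n-1}$ for $n\geq1$, where $V_1$ is the comodule defined by $u$.

The elements $x_j=u_{1j}+\sqrt{-1}\,u_{2j}$ span a right coideal $V\cong V_1$, and $\sum x_j^2=0$. Let $A$ be the subalgebra they generate. It is a factor algebra of the graded comodule algebra
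$$Q=T(V)\big/\bigl(\textstyle\sum x_j\otimes x_j\bigr).$$
There are exact sequences of comodules
$$Q_{n-1}\to V\otimes Q_n\to Q_{n+1}\to0,$$
where the first map is $y\mapsto\sum x_j\otimes x_jy$. This map is nonzero when $Q_n\neq0$, so $Q_n\cong V_n$ by induction. These comodules are simple and pairwise nonisomorphic, and $\varepsilon(x_1^n)=1$. Hence $Q\cong A$.

It follows that the kernel of the map $A^N\to A$, $(a_j)\mapsto\sum x_ja_j$, is a cyclic right module. If $H$ were left $A$-flat, the kernel $P$ of the corresponding map $H^N\to H$ would be cyclic too. But this map is surjective, since $VH=H$. Therefore $P\oplus H\cong H^N$, and $\dim P/PH^+=N-1\ge2$. This is a contradiction.

**Example 4.4.** *An affine Noetherian coquasitriangular Hopf algebra need not be residually finite dimensional.*

Let $q\in k^\times$ be an element of infinite order, and $G\subset GL_2$ the group of monomial matrices. Denoting the matrix entries by $a,b,c,d$, we have
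$$k[G]=k[a^{\pm1},d^{\pm1}]\times k[b^{\pm1},c^{\pm1}].$$
Put $\gamma=\operatorname{diag}(q,1)$. On the commutative Hopf algebra $k[G\times\mathbb G_m]=k[G][z^{\pm1}]$ define
$$J(fz^m,f'z^n)=\varepsilon(f)\,f'(\gamma^m),\qquad f,f'\in k[G].$$
This is a 2-cocycle, since it is pulled back from a bicharacter on the character group of the torus $\{\operatorname{diag}(t,1)\}\times\mathbb G_m$.

Let $H$ be the twisted Hopf algebra, with the product
$$x\cdot y=\sum J(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,J^{-1}(x_{(3)},y_{(3)}).$$
It is coquasitriangular with $r(x,y)=\sum J(y_{(1)},x_{(1)})J^{-1}(x_{(2)},y_{(2)})$. As an algebra, $H$ is the skew Laurent extension $k[G][z^{\pm1};\alpha]$, where $(\alpha f)(g)=f(\gamma g\gamma^{-1})$ for $g\in G$. So $H$ is affine and Noetherian.

The automorphism $\alpha$ preserves both factors of $k[G]$, whence $H=H_1\times H_2$. The second factor contains units $b$ and $z$ with $zb=qbz$. If $H_2$ had a module of finite dimension $n>0$, then taking determinants would give $q^n=1$. Hence every ideal of finite codimension in $H$ contains $H_2$, and $H$ is not residually finite dimensional.

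Thus the residual finiteness assumed in [18] and [19] does not follow from the Noetherian condition, even among the Hopf algebras covered by Theorem 0.1.
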